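\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Qb}{\bar{\mathbf Q}}
\newcommand{\MM}{\underline{\mathrm M}}
\newcommand{\MHS}{\mathrm{MHS}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Alb}{\mathrm{Alb}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\DRb}{\overline{\mathrm{DR}}}
\newcommand{\RG}{R\Gamma}
\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Higher Abel-Jacobi maps and cellular chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
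We give a simpler proof of Asakura's theorem on the filtration of higher
Chow groups and the higher Abel-Jacobi maps to extension groups of arithmetic
Hodge structures. Mixed Hodge modules are replaced by the singular chain
complex of an affine variety, filtered by the dimension of the Zariski closure.
This filtration is cellular, because a semialgebraic $i$-chain lies in a
subvariety of dimension at most $i$.
\end{abstract}

\maketitle

\section{Introduction}

Mumford \cite{Mu} discovered that the Albanese kernel $T(X)\subset\CH_0(X)$
of a complex surface is infinite dimensional when $p_g>0$. Bloch \cite{B1}
conjectured that it vanishes when $p_g=0$.\footnote{A proof has been announced
in \cite{O}. It is not used here.} Both statements would be explained by the
conjectural motivic filtration $F_{\mathcal M}$ on higher Chow groups. Its graded
pieces should be extension groups of mixed motives:
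\begin{equation}\label{BB}
\Gr^\nu_{F_{\mathcal M}}\CH^r(X,m)
=\Ext^\nu_{\mathcal M}(\Q,H^{2r-m-\nu}(X)(r)).
\end{equation}
Mixed Hodge structures have no $\Ext^2$, so they see only the pieces with
$\nu\le1$.

Asakura \cite{As} and M.~Saito \cite{S2}, and in a variant form Green and
Griffiths, went further by letting the coefficients of the equations of $X$
vary. The cohomology of $X$ then becomes a variation over a base defined over
$\Qb$. Such variations, up to shrinking and enlarging the base, form the category
$\MM(\C)$ of \emph{arithmetic Hodge structures} (\S\ref{def}).
In particular $H=H^{p+q}_{dR}(X/\C)$ has a connection relative to $\Qb$.
Let $\Xi_X^{p,q}(s)$ be the middle cohomology of
\[
F^{p+1}H\ot\Omega^{s-1}_{\C/\Qb}\xrightarrow{\nabla}
F^{p}H\ot\Omega^{s}_{\C/\Qb}\xrightarrow{\nabla}
F^{p-1}H\ot\Omega^{s+1}_{\C/\Qb},
\]
and define $\Lambda_X^{p,q}(s)$ in the same way with $\Gr_F$ in place of $F$.

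\medskip

We shall prove the main theorem of \cite{As}.

\begin{theorem}[Asakura]\label{main}
For nonsingular projective varieties $X$ over $\C$ there are decreasing
filtrations $F^\bullet$ of the groups $\CH^r(X,m)$ and injective maps
\[
\rho^\nu_X:\Gr_F^\nu\CH^r(X,m)\lra
\Ext^\nu_{\MM(\C)}(\Q,H^{2r-m-\nu}(X)(r)),
\]
both compatible with correspondences, such that the following hold.
\begin{enumerate}
\item If $F^{r+1}\CH^r(X,m)=0$ for all $X$ and $r$, then $F$ is the motivic
filtration, provided that the latter exists. In any case this vanishing implies
Bloch's conjecture.
\item
\begin{enumerate}
\item $F^0\CH^r(X,m)=\CH^r(X,m)$ and $F^1\CH^r(X)=\CH^r(X)_{\hom}$.
\item $F^1\CH^r(X,m)=\CH^r(X,m)$ if $m\ge1$.
\item The cycle map to Deligne cohomology vanishes on $F^2\CH^r(X,m)$. Its
kernel is exactly $F^2$ if the realization functor $\MM(\C)\to\MHS$ is fully
faithful.
\item $F^2\CH_0(X)=T(X)$.
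\item $F^\nu\CH^r(X,m)=F^{r+1}\CH^r(X,m)$ for all $\nu>r$.
\end{enumerate}
\item There are natural maps
\[
\Ext^p_{\MM(\C)}(\Q,H^q(X)(r))\lra\Xi_X^{r-p,q-r+p}(p)
\lra\Lambda_X^{r-p,q-r+p}(p).
\]
Composed with $\rho_X^\nu$, they give maps $\xi^\nu_X$ and $\delta^\nu_X$ from
$\Gr^\nu_F\CH^r(X,m)$ to $\Xi_X^{r-\nu,r-m}(\nu)$ and
$\Lambda_X^{r-\nu,r-m}(\nu)$. These do not vanish in general: for every
$\nu\ge1$ there is an $X$ for which both are nonzero on $\Gr^\nu_F\CH_0(X)$.
\item Let $X=X_k\ot_k\C$ with $k$ a number field, and suppose that
$F^{\dim X+1}\CH_0(X)=0$. Then $F^2\CH_0(X_k)=0$, and $\CH_0(X_k)$ has finite rank.
\end{enumerate}
\end{theorem}

The main task is to lift the cohomology of $X$ to a \emph{complex} of
arithmetic Hodge structures in which cycles have classes. In \cite{As} and
\cite{S2} this is done with mixed Hodge modules on all models of $X$. It requires
the six operations, their descent to $\Qb$, and the decomposition theorem.

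We obtain the complex from topology. Filter the singular chains of an affine
variety by the dimension of the Zariski closure. The $i$-th graded piece has no
homology above degree $i$, by Artin's vanishing theorem. It has none below degree
$i$, because a semialgebraic $j$-chain lies in a subvariety of dimension
$\le j$. So there is a cellular complex, and its terms are limits of homology
groups of pairs of varieties. Thus Hodge theory is needed only for cohomology
\emph{groups} (Theorem~\ref{input}). Perverse sheaves and $D$-modules do not occur.

The listed properties also need less than in \cite{As}. The weak Lefschetz
theorem gives (2e), and Poincar\'e reducibility replaces Murre's
projectors in (2d). In (3), an exact functor replaces the Koszul resolution, and
a product of elliptic curves replaces the examples that depend on the symmetrizer
lemma. We construct $F$ and $\rho$ afresh. The theorem does not call for a
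comparison with the construction by mixed Hodge modules, and we do not make one.

\medskip

Cellular complexes of affine varieties are due to Nori, who builds them from
the Basic Lemma of Beilinson and Nori \cite{N}. The closest earlier uses are those
of Arapura \cite{Ar}, who combines them with Jouanolou's device to treat
Leray spectral sequences without mixed Hodge modules, and of Beilinson and
D\'eglise--Nizio\l{} \cite{DN} in $p$-adic Hodge theory. One could also obtain a
cycle map from Nori's realization of Voevodsky's motives \cite{CG,H,HM} and the
comparison of motivic cohomology with higher Chow groups. We need neither of
these results, nor the Basic Lemma. Singular chains supported in small
subvarieties appear in \cite[\S6]{CG}. The bound on the Zariski closure of a
semialgebraic chain is familiar from the theory of periods \cite{HM}, but we have
not seen it used in place of the Basic Lemma. Defining cycle classes through
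cohomology with supports is Bloch's idea \cite{B3}. The formal arguments with
filtrations in \S4 are variants of those of Bloch \cite{B1} and Jannsen \cite{J2}.

\medskip

In \S2 we recall arithmetic Hodge structures and study their extension groups.
In \S3 we construct the cellular complex and the cycle map. Theorem~\ref{main} is
deduced in \S4.

\subsection*{Notation and Conventions}
\begin{enumerate}
\item We regard $\Qb$ as a subfield of $\C$, and $\kappa$ stands for either
field. Varieties are reduced and quasi-projective, possibly reducible.
Nonsingular ones are equidimensional, and they are connected when $T(X)$ is
discussed.
\item Chow groups and (co)homology have rational coefficients. The (co)homology
of a variety is that of its complex points. We write $\Q$ for $\Q(0)$.
\end{enumerate}

\section{Arithmetic Hodge structures}

\subsection{Definition}\label{def}
Let $R\subset\kappa$ be a smooth finitely generated $\Qb$-algebra and put
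$S=\mathrm{Spec}\,R$. Consider the admissible variations of mixed Hodge
structure on $S\ot_{\Qb}\C$ whose bundle, connection and filtrations $W$, $F$ are
given over $S$, and whose weight quotients have polarizations defined over $S$.

\begin{definition}
$\MM(\kappa)$ is the direct limit of these categories over all $R$.
We put $D(\kappa)=D^b(\MM(\kappa))$.
\end{definition}

This $\MM(\C)$ is the category of \cite{As}; see \cite[2.3]{S2}.
The category $\MM(\kappa)$ is a rigid abelian tensor category. Its morphisms are
strict for $W$ and $F$. Its pure objects are semisimple, as one sees by taking
orthogonal complements. The fibre at the point $R\subset\C$ is the exact faithful
realization functor to the category $\MHS$ of graded polarizable mixed Hodge
structures. We therefore view objects as $\Q$-vector spaces with extra structure.

We take the following classical result as known.

\begin{theorem}\label{input}
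Let $Y'$ be a closed subvariety of a variety $Y$ over $\kappa$. Then $H^i(Y,Y')$
is an object of $\MM(\kappa)$, and its realization is Deligne's mixed Hodge
structure. Pull-backs, connecting maps of triples and cross products are
morphisms. If $X$ is nonsingular projective of dimension $n$, then $H^q(X)$ is pure
of weight $q$ and the trace $H^{2n}(X)\to\Q(-n)$ is a morphism.
\end{theorem}

This is Deligne's construction \cite[\S8]{D}, applied to a model of $(Y,Y')$ over
a sufficiently small $S$. Admissibility is due to Steenbrink--Zucker \cite{SZ} and
El Zein \cite{E}; see also \cite{BE}. The structure over $S$ comes from algebraic
de Rham cohomology; see \cite[Part I]{HM}. Dually, $H_i(Y,Y')$ is an object of
$\MM(\kappa)$.

\subsection{Extension groups}
The next two lemmas are standard (cf.\ \cite[4.5]{S1}, \cite[1.4--1.5]{S2}), and we
include their short proofs. Recall that a Yoneda class in $\Ext^p(A,B)$ with $p>0$
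is killed by some monomorphism $B\to B'$. It then comes from $\Ext^{p-1}(A,B'/B)$.

\begin{lemma}\label{split}
Let $K\in D(\kappa)$. If each $H^q(K)$ is pure of weight $q$, then
$K\simeq\bigoplus_qH^q(K)[-q]$.
\end{lemma}

\begin{proof}
We claim that $\Ext^p(A,B)=0$ if $A$ has weights $\le a$ and $B$ has weights
$>a-p$. This is clear for $p=0$. For $p>0$, kill a given class by a monomorphism
$B\to B'$. After dividing $B'$ by a maximal subobject that meets $B$ trivially, we
may assume that every nonzero subobject of $B'$ meets $B$. Then $W_{a-p}B'=0$, so
$W_{a-p+1}B'$ is semisimple and hence lies in $B$. Thus $B'/B$ has weights
$>a-p+1$, and $\Ext^{p-1}(A,B'/B)=0$ by induction. This proves the claim.

If $\tau_{<q}K$ splits, the obstruction to splitting $\tau_{\le q}K$ lies in
$\bigoplus_{j<q}\Ext^{q-j+1}(H^qK,H^jK)$, which vanishes by the claim.
\end{proof}

\begin{lemma}\label{carlson}
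$\Ext^p_{\MM(\Qb)}(\Q,V)=0$ for all $V$ and all $p\ge2$.
\end{lemma}

\begin{proof}
We follow Carlson's computation for $\MHS$. An object $V$ consists of $(V_\Q,W)$,
$(V_{\Qb},W,F)$ and a $W$-filtered isomorphism of their complexifications,
subject to conditions on $\Gr^WV$ alone. For $x\in W_{-1}V_\C$, let $E_x$ be
$V\oplus\Q$ with this isomorphism altered by $(0,1)\mapsto(x,1)$.

Every extension $E$ of $\Q$ by $V$ is some $E_x$. Indeed, choose a section of
$\Gr^W_0E\to\Q$, lift the image of $1$ both to $W_0E_\Q$ and to $F^0W_0E_{\Qb}$,
and let $x$ be the difference. Since $V\mapsto W_{-1}V_\C$ is exact,
$\Ext^1(\Q,-)$ preserves surjections. Hence every connecting map
$\Ext^1(\Q,V'/V)\to\Ext^2(\Q,V)$ is zero, and $\Ext^2(\Q,V)=0$. The higher groups
vanish by induction.
\end{proof}

\subsection{The spaces of infinitesimal invariants}\label{inf}
Let $V\in\MM(\C)$. Tensoring its bundle over $R$ with $\C$ gives a filtered vector
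space $V_{dR}$ with an integrable connection relative to $\Qb$. By Griffiths
transversality we have complexes
\[
\DR(V)^p=F^{-p}V_{dR}\ot\Omega^p_{\C/\Qb},\qquad
\DRb(V)^p=\Gr_F^{-p}V_{dR}\ot\Omega^p_{\C/\Qb}.
\]
Both are exact functors of $V$, so they extend to $D(\C)$ by taking total
complexes. A morphism $\epsilon:\Q\to V[p]$ can thus be applied to the class
$1\in H^0\DR(\Q)$. This gives natural maps
\begin{equation}\label{dr}
\Ext^p_{\MM(\C)}(\Q,V)\lra H^p\DR(V)\lra H^p\DRb(V).
\end{equation}
For $V=H^q(X)(r)$ they are the maps in Theorem~\ref{main}(3).

Write $\delta$ for the composite \eqref{dr}. The wedge product is a natural chain
map $\DRb(V)\ot\DRb(V')\to\DRb(V\ot V')$, and it sends $1\ot1$ to $1$. Therefore
\begin{equation}\label{wedge}
\delta(\epsilon\ot\epsilon')=\pm\,\delta(\epsilon)\wedge\delta(\epsilon').
\end{equation}

\section{Cellular complexes and the cycle map}

In this section all varieties and subvarieties are defined over $\kappa$.

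\subsection{Affine varieties}
An \emph{affine pair} $(A,B)$ is an affine variety $A$ with a closed subvariety
$B$. In the singular chain complex of $(A,B)$, let $\Phi_i$ be the subcomplex
spanned by the simplices that lie in some closed subvariety of dimension $\le i$.
Thus $\Phi_{-1}=0$, and $\Phi_{\dim A}$ is the whole complex. By excision, for
$a\ge b$,
\begin{equation}\label{lim}
H_j(\Phi_a/\Phi_b)=\varinjlim H_j(Z\cup B,Z'\cup B),
\end{equation}
where $Z'\subset Z$ run over the closed subvarieties of $A$ with $\dim Z\le a$ and
$\dim Z'\le b$.

\begin{lemma}\label{cell}
$H_j(\Phi_i/\Phi_{i-1})=0$ for $j\ne i$.
\end{lemma}

\begin{proof}
Artin's theorem says that a constructible sheaf on an affine variety $Z$ has no
cohomology in degrees $>\dim Z$ \cite[Theorem 3.1.13]{La}. Apply it to the
extension by zero of the constant sheaf on $Z\setminus(Z'\cup B)$. It shows that
every term of the limit \eqref{lim} vanishes if $j>i$.

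Now embed $A$ in $\C^N=\mathbf R^{2N}$, and let ``semialgebraic'' refer to
the real closed field $\kappa\cap\mathbf R$. A class in $H_j(Z\cup B,Z'\cup B)$
comes from the intersection of this pair with a large closed ball. That
intersection has a semialgebraic triangulation \cite[Theorem 9.2.1]{BCR}, so the
class is represented by a combination of semialgebraic $j$-simplices.

Such a simplex lies in a real algebraic set of dimension $\le j$
\cite[\S2.8]{BCR}. It therefore lies in the image of the complexification of this
set under the map $\C^{2N}\to\C^N$, $(x,y)\mapsto x+\sqrt{-1}\,y$. The Zariski
closure of the image is defined over $\kappa$ and has dimension $\le j$. Hence
\emph{every semialgebraic $j$-chain belongs to $\Phi_j$}. If $j<i$, it is zero in
$\Phi_i/\Phi_{i-1}$.
\end{proof}

Put $C_i(A,B)=H_i(\Phi_i/\Phi_{i-1})$. Exactly as for a CW complex,
Lemma~\ref{cell} and the exact sequences of triples give a complex $C(A,B)$ and
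isomorphisms
\begin{equation}\label{cw}
H_i(A,B)\simeq H_i(C(A,B)).
\end{equation}
By \eqref{lim} and Theorem~\ref{input}, this whole argument takes place in the
category of ind-objects of $\MM(\kappa)$. Bounded complexes of ind-objects with
homology in $\MM(\kappa)$ form, in the derived category, a full subcategory
equivalent to $D(\kappa)$ \cite[Theorem 15.3.1]{KS}. So we may regard $C(A,B)$ as
an object of $D(\kappa)$.

Morphisms of varieties do not raise dimension, so $C$ is a functor. The
sequence of singular chain complexes of $B$, $A$ and $(A,B)$ is exact on each
$\Phi_i/\Phi_{i-1}$. By Lemma~\ref{cell} it gives an exact sequence
\begin{equation}\label{ses}
0\lra C(B)\lra C(A)\lra C(A,B)\lra0.
\end{equation}
The shuffle product of chains sends $\Phi_i\ot\Phi_j$ to $\Phi_{i+j}$. It gives a
unital, associative and commutative product
\begin{equation}\label{prod}
C(A,B)\ot C(A',B')\lra C(A\times A',\,B\times A'\cup A\times B').
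\end{equation}
The isomorphism \eqref{cw} sends the class of a semialgebraic relative cycle to
the class of the same chain in $C_i$. Hence it respects connecting maps and cross
products. In particular \eqref{prod} is a quasi-isomorphism, by the K\"unneth
formula.

\subsection{Cohomology with supports}

\begin{prop}\label{RG}
To each variety $Y$ and closed subset $Z$ one can attach an object $\RG_Z(Y)$ of
$D(\kappa)$, contravariant for morphisms $f:Y'\to Y$ with $f^{-1}Z\subset Z'$.
Writing $\RG(Y)=\RG_Y(Y)$, we have the following.
\begin{enumerate}
\item The $i$-th cohomology of $\RG_Z(Y)$ is naturally $H^i_Z(Y)$ as a vector
space. For $Z=Y$ it is the object $H^i(Y)$ of Theorem~\ref{input}.
\item The localization sequence is induced by a distinguished triangle
\[\RG_Z(Y)\lra\RG(Y)\lra\RG(Y\setminus Z)\xrightarrow{+1}.\]
\item The cross product is induced by natural isomorphisms
\[\RG_Z(Y)\ot\RG_{Z'}(Y')\simeq\RG_{Z\times Z'}(Y\times Y'),\]
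which are unital, associative and commutative.
\end{enumerate}
\end{prop}

\begin{proof}
Put $U=Y\setminus Z$ and $P=(Y,U)$. Call a morphism from an affine pair
$\wt P=(\wt Y,\wt U)$ to $P$ a \emph{cover} if $\wt Y\to Y$ and $\wt U\to U$ are
torsors under vector bundles. A cover is an isomorphism on homology.

Pulled back to an affine variety, such a torsor becomes a vector bundle. So it has
sections, and sections over closed subvarieties extend. Hence every morphism
$(A,B)\to P$ from an affine pair lifts to $\wt P$: first lift $B\to U$ to $\wt U$,
then extend to $A$. Any two lifts induce the same morphism $C(A,B)\to C(\wt P)$ in
$D(\kappa)$. Indeed, together they define a map to the cover $\wt P\times_P\wt P$.
The two projections of this cover agree in $D(\kappa)$, since they are
quasi-isomorphisms with a common section.

Covers exist. By Jouanolou \cite[1.5]{Jo}, every quasi-projective variety has a
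torsor under a vector bundle whose total space is affine. Take such torsors
$Y_1\to Y$ and $\wt U\to U$, a lift $\wt U\to Y_1$, and a closed embedding
$\wt U\to\mathbf A^N$. Then $\wt U$ is closed in $\wt Y=Y_1\times\mathbf A^N$.

It follows that $P\mapsto C(\wt P)$ is a well defined functor to $D(\kappa)$. Let
$\RG_Z(Y)$ be the dual of $C(\wt P)$. Then (1) and (2) follow from \eqref{cw} and
\eqref{ses}. For (3), the product of the affine pairs $\wt P$ and $\wt P'$ maps to
$(Y\times Y',(Y\times Y')\setminus(Z\times Z'))$ by a homology isomorphism.
Lift this map to a cover and compose with \eqref{prod}. The stated
compatibilities hold because the choice of lifts does not matter.
\end{proof}

\subsection{The cycle map}
Let $X$ be nonsingular projective of dimension $n$. Let $\Delta^{m+1}$ be the
algebraic simplex, $\Delta_0,\dots,\Delta_{m+1}$ its faces of codimension one, and
$\Sigma=\Sigma^m$ their union. It has the homology of an $m$-sphere. Projection to
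the top cohomology gives morphisms
\[
t_X:\RG(X)\lra\Q(-n)[-2n],\qquad t_\Sigma:\RG(\Sigma)\lra\Q[-m].
\]
The first is the trace, and the second is evaluation on the boundary of the real
simplex. The latter is a morphism because $H^m(\Sigma^m)$ is a sum of copies of
$\Q$. This is clear for $m=0$. For $m>0$ it follows by induction, since
$H^m(\Sigma^m)\simeq H^m(\Delta^m,\Sigma^{m-1})$ is a quotient of
$H^{m-1}(\Sigma^{m-1})$. Note that $t_\Sigma$ vanishes on $\RG(\Delta^{m+1})=\Q$.

We say that a closed set $Z\subset X\times\Sigma$ has \emph{codimension $\ge r$} if
this holds for its intersection with $X\times\Delta_I$, for every face $\Delta_I$
of $\Sigma$. A \emph{cycle} on $X\times\Sigma$ supported in $Z$ is then a family of
codimension $r$ cycles on the $X\times\Delta_j$ that are supported in $Z$ and have
the same restrictions to the pairwise intersections.

\begin{lemma}\label{pure}
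Let $Y$ be either a nonsingular variety or $X\times\Sigma$, and let $Z\subset Y$
have codimension $\ge r$. Then
\[
\Hom_{D(\kappa)}(\Q,\RG_Z(Y)(r)[2r])=H^{2r}_Z(Y)(r),
\]
and this is the space of codimension $r$ cycles supported in $Z$.
\end{lemma}

\begin{proof}
Let $Y$ be nonsingular. Then $H^i_Z(Y)=0$ for $i<2r$, and the classes of the
codimension $r$ components of $Z$ form a basis of $H^{2r}_Z(Y)(r)$
\cite[\S19.1]{F}. This group is unchanged if we replace $Y$ by the disjoint union
of small neighbourhoods of the generic points of those components. There $Z$ is
the fibre of a smooth map to $\mathbf P^r$ over a point $0$, and each class is
pulled back from $H^{2r}_0(\mathbf P^r)(r)\simeq H^{2r}(\mathbf P^r)(r)=\Q$. So the
object $H^{2r}_Z(Y)(r)$ is a sum of copies of $\Q$.

Let $Y=X\times\Sigma$. The Mayer-Vietoris spectral sequence for the closed cover
by the $X\times\Delta_j$, with supports in $Z$, has $E_1^{pq}=0$ for $q<2r$. Hence
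$H^i_Z(Y)=0$ for $i<2r$, and $H^{2r}_Z(Y)(r)$ is the space of compatible families of
cycles. By restriction to the $X\times\Delta_j$ it is a subobject of a sum of
copies of $\Q$, so it is such a sum itself.

In both cases $K=\RG_Z(Y)(r)[2r]$ has no cohomology in negative degrees. Thus
$\Hom(\Q,K)=\Hom(\Q,H^0K)=H^0K$.
\end{proof}

We compute $\CH^r(X,m)$ from the normalized form of Bloch's complex \cite{B2}. A
class is represented by a cycle $z$ on $X\times\Delta^m$ that meets all faces
properly and restricts to zero on those of codimension one. Identify $\Delta^m$
with $\Delta_0$. Then $\hat z=(z,0,\dots,0)$ is a cycle on $X\times\Sigma$,
supported in some $Z$ of codimension $\ge r$. Define $c(z)$ to be the composite
\[
\Q\xrightarrow{\hat z}\RG_Z(X\times\Sigma)(r)[2r]\lra
\RG(X)\ot\RG(\Sigma)(r)[2r]\xrightarrow{1\ot t_\Sigma}\RG(X)(r)[2r-m].
\]
It is independent of $Z$ and linear in $z$. If $z$ is a boundary, then $\hat z$ is
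the restriction of a cycle on $X\times\Delta^{m+1}$ that meets the faces properly.
By Lemma~\ref{pure}, the composite of the first two arrows then factors through
$\RG(X)\ot\RG(\Delta^{m+1})(r)[2r]$, and $c(z)=0$. We have obtained the cycle map
\[
c:\CH^r(X,m)\lra\Hom_{D(\kappa)}(\Q,\RG(X)(r)[2r-m]).
\]
For $m=0$ it is simply the class in $\RG_{|z|}(X)$ with the support forgotten.

The map $c$ commutes with extension of scalars from $\Qb$ to $\C$. Indeed, the
filtration $\Phi$ over $\Qb$ is contained in the one over $\C$. The resulting map of
cellular complexes is a natural quasi-isomorphism and respects \eqref{prod}.

\begin{prop}\label{corr}
Let $X'$ be nonsingular projective and $z\in\CH^r(X,m)$.
\begin{enumerate}
\item $c(\gamma\times z)=c(\gamma)\ot c(z)$ for $\gamma\in\CH^s(X')$.
\item For $\Gamma\in\CH^{n+d}(X\times X')$ there is a morphism
$u_\Gamma:\RG(X)\to\RG(X')(d)[2d]$ that induces $\Gamma_*$ on cohomology and
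satisfies $c(\Gamma_*z)=u_\Gamma\circ c(z)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{pure}, an identity between classes with supports may be checked in
singular cohomology, on each face $\Delta_j$ separately. There cycle classes
commute with products, pull-backs and proper push-forwards \cite[Chapter 19]{F}.
It remains only to name the supports. For (1), use $|\gamma|\times Z$.

Let $f:X'\to X$ be a morphism. By definition, $f^*z$ is the pull-back of a
representative for which $(f\times1)^{-1}Z$ has codimension $\ge r$. (Such
representatives exist by the moving lemma \cite[Part I, Chapter II, \S3.5]{Le}.)
With this support we get $c(f^*z)=f^*c(z)$.

Let $p:X\times X'\to X'$ be the projection and $y\in\CH^{n+s}(X\times X',m)$, with
support $Z$. Then $Z'=(p\times1)(Z)$ is closed of codimension $\ge s$ in
$X'\times\Sigma$. The composite
\[
\RG_Z(X\times X'\times\Sigma)\lra\RG(X)\ot\RG_{Z'}(X'\times\Sigma)
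\xrightarrow{t_X\ot1}\RG_{Z'}(X'\times\Sigma)(-n)[-2n]
\]
induces integration along $X$, so it takes $\hat y$ to $\widehat{p_*y}$. Hence
$c(p_*y)=(t_X\ot1)\circ c(y)$.

Finally $\Gamma_*z=p_*\iota^*(\Gamma\times z)$, where $\iota(x,x')=(x,x',x)$. So
(2) holds with $u_\Gamma=(t_X\ot1)\circ\iota^*\circ(c(\Gamma)\ot1)$.
\end{proof}

\section{Algebraic cycles and extension groups}

From now on $X$ is nonsingular projective of dimension $n$ over $\C$, and $\Ext$
is taken in $\MM(\C)$.

\subsection{Higher Abel-Jacobi maps}
By Lemma~\ref{split} there is a splitting $\RG(X)\simeq\bigoplus H^q(X)[-q]$ that
induces the identity on cohomology. It breaks $c(z)$ into components
\[
c_\mu(z)\in\Ext^\mu(\Q,H^{2r-m-\mu}(X)(r)),\qquad\mu\ge0.
\]

\begin{definition}
$F^\nu\CH^r(X,m)$ consists of the $z$ with $c_\mu(z)=0$ for all $\mu<\nu$. For such
$z$ we put $\rho_X^\nu(z)=c_\nu(z)$.
\end{definition}

Clearly $\rho^\nu_X$ is injective on $\Gr_F^\nu$. A cycle $z$ lies in $F^\nu$
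exactly when $c(z)$ factors through the truncation $\tau_{\le2r-m-\nu}\RG(X)$. The
factorization is unique, and $\rho^\nu_X(z)$ is its projection to the top
cohomology of the truncation. So $F$ and $\rho$ do not depend on the splitting.
Since truncation is functorial, Proposition~\ref{corr} shows that correspondences
preserve $F$ and commute with $\rho$. It also shows that for ordinary cycles
$\gamma\in F^\mu$ and $z\in F^\nu$ we have
\begin{equation}\label{mult}
\gamma\times z\in F^{\mu+\nu},\qquad
\rho^{\mu+\nu}(\gamma\times z)=\pm\,\rho^\mu(\gamma)\ot\rho^\nu(z).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
(a), (b). The component $c_0(z)$ is the class of $z$ in singular cohomology. It
is a morphism from $\Q$ to an object of weight $-m$, so it vanishes for $m\ge1$.

(c). Let $z\in F^1$ and $Y=X\times\Sigma$. The class of $\hat z$ in $H^{2r}(Y)$ is
killed by $1\ot t_\Sigma$ and by restriction to $X\times\Delta_1$, so it is zero.
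We may therefore pull back the exact sequence
\[
0\lra H^{2r-1}(Y)(r)\lra H^{2r-1}(Y\setminus Z)(r)\lra H^{2r}_Z(Y)(r)
\lra H^{2r}(Y)(r)
\]
along $\hat z$ to an extension of $\Q$. Pushing it out along $1\ot t_\Sigma$ gives
\[
e(z)\in\Ext^1(\Q,H^{2r-m-1}(X)(r)).
\]
We use the standard description of the cycle map to Deligne cohomology. It lifts
the class in singular cohomology. When that class is zero, its value lies in the
subgroup $\Ext^1_{\MHS}(\Q,H^{2r-m-1}(X)(r))$ and is, up to sign, the realization of
$e(z)$. See \cite[\S9]{J1} for $m=0$ and \cite{DS,Sc,KLM} in general. (It is often
stated for the pair $(\Delta^m,\partial\Delta^m)$. By excision one may use
$(\Sigma,\bigcup_{j>0}\Delta_j)$ instead, and the localization sequence for that
pair maps to ours.)

We claim that $\rho^1_X(z)=\pm e(z)$. Let $v:\Q\to K=\RG(Y)(r)[2r]$ be induced by
$\hat z$. As $H^0(v)=0$, the morphism $v$ factors uniquely through $\tau_{\le-1}K$.
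The resulting element of $\Ext^1(\Q,H^{-1}K)$ is, up to sign, the class of
\[
0\lra H^{-1}K\lra H^{-1}\mathrm{Cone}(v)\lra\Q\lra0.
\]
Complete $(\hat z,\mathrm{id}_K)$ to a morphism from the triangle of $v$ to the
triangle of Proposition~\ref{RG}(2). This identifies the last extension with the
pull-back above, and applying $1\ot t_\Sigma$ proves the claim.

So the kernel of the Deligne cycle map consists of the $z\in F^1$ for which
$\rho_X^1(z)$ splits in $\MHS$. It contains $F^2$. If the realization functor is
fully faithful, a splitting in $\MHS$ is a splitting in $\MM(\C)$, and the kernel
equals $F^2$.

(d). By (c), $F^2\CH_0(X)\subset T(X)$. Conversely, let $z\in T(X)$. Write $z=i_*y$,
where $i:C\to X$ is a nonsingular connected curve through the support of $z$. Let
$J$ be the Jacobian of $C$, and $J'$ the identity component of the kernel of
$J\to\Alb(X)$. Then $y\in J'(\C)\ot\Q$. By Poincar\'e reducibility
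$\mathrm{End}(J)\ot\Q$ contains a projector onto $J'$, and it is induced by some
$\Gamma\in\CH^1(C\times C)$. Now $z=i_*\Gamma_*y$, while $i_*\Gamma_*$ is zero on
$H^1(C)(1)=H_1(J)$. Hence $\rho^1_X(z)=i_*\Gamma_*\rho^1_C(y)=0$, that is,
$z\in F^2$.

(e). Let $f:X'\to X$ be a morphism of nonsingular projective varieties. An
injection of pure objects splits, so it stays injective on $\Ext^\nu(\Q,-)$. Since
$\rho^\nu$ is injective and commutes with $f^*$, we obtain:
\begin{equation}\label{test}
\begin{gathered}
\text{if $f^*$ is injective on $H^{2r-m-\nu}(X)$ and $\CH^r(X',m)=0$,}\\
\text{then $\Gr^\nu_F\CH^r(X,m)=0$.}
\end{gathered}
\end{equation}
Let $\nu>r$ and $q=2r-m-\nu$. If $q<0$, the target of $\rho_X^\nu$ is zero.
Otherwise let $X'\subset X$ be a nonsingular linear section of dimension
$\min(q,n)$. Restriction is injective on $H^q(X)$ by the weak Lefschetz theorem.
Also $\CH^r(X',m)=0$, because $\dim X'+m\le2r-\nu<r$. So $\Gr_F^\nu\CH^r(X,m)=0$.
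\end{proof}

\subsection{Infinitesimal invariants}
The maps in Theorem~\ref{main}(3) were constructed in \S\ref{inf}. To see that
they can be nonzero we use a familiar test cycle, a product of generic points
(cf.\ \cite{K}).

\begin{proof}[Proof of Theorem~\ref{main}(3)]
Let $E$ be an elliptic curve over $\Qb$ in Weierstrass form, with origin $O$ and
$\omega=dx/y$. Let $\omega^\vee\in H^1(\mathcal O_E)$ be the Serre dual of $\omega$,
and let $P\in E(\C)\setminus E(\Qb)$. By the proof of (2c), $\rho^1(P-O)$ is, up to
sign, the extension
\[
0\lra H^1(E)(1)\lra H^1(E\setminus\{P,O\})(1)\lra\Q\lra0.
\]
It is represented by the variation $s\mapsto H^1(E\setminus\{s,O\})(1)$ on
$S=E\setminus\{O\}$. An algebraic family of logarithmic forms $\eta_s$ with
residues $1$ at $s$ and $-1$ at $O$ lifts $1$ to $F^0$. Thus $\delta^1(P-O)$ is the
image of $\pm\nabla\eta$ in $H^1(\mathcal O_E)\ot\Omega^1_{\C/\Qb}$. For a
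symplectic pair of loops $a,b$, the classical reciprocity law
\cite[Chapter 2, \S2]{GH} reads
\[
\int_a\omega\int_b\eta_s-\int_b\omega\int_a\eta_s=2\pi\sqrt{-1}\int_O^s\omega.
\]
Differentiating in $s$ gives $\delta^1(P-O)=\pm\,\omega^\vee\ot dx(P)/y(P)$.

Now take $X=E_\C^\nu$ and points $P_i=(x_i,y_i)$ with $x_1,\dots,x_\nu$
algebraically independent. Put $z=(P_1-O)\times\dots\times(P_\nu-O)$. By
\eqref{mult} and \eqref{wedge}, $z\in F^\nu\CH_0(X)$ and
\[
\delta^\nu_X(z)=\pm\,(\omega^\vee\times\dots\times\omega^\vee)\ot
\frac{dx_1\wedge\dots\wedge dx_\nu}{y_1\cdots y_\nu}.
\]
Since $X$ is defined over $\Qb$, the connection induces zero on $\Gr_F$. So
$\Lambda_X^{0,\nu}(\nu)=H^\nu(\mathcal O_X)\ot\Omega^\nu_{\C/\Qb}$, and
$\delta^\nu_X(z)\ne0$. Consequently $\xi^\nu_X(z)\ne0$ as well.
\end{proof}

\subsection{The conjectures of Bloch and Beilinson}
We recall what the existence of the motivic filtration means
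(cf.\ \cite{J2}). The category $\mathcal M$ is a rigid abelian tensor category with
a Betti realization, and its objects $H^q(X)$ satisfy the K\"unneth formula and
Poincar\'e duality. The filtration $F_{\mathcal M}$ is finite, begins with
$F^0_{\mathcal M}=\CH^r(X,m)$, and is preserved by correspondences. The
identification \eqref{BB} is compatible with their action.

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Apply \eqref{BB} to $X\times X$ with $\nu=m=0$ and $r=n$. It shows that
$\CH^n(X\times X)$ maps onto $\bigoplus_q\mathrm{End}_{\mathcal M}H^q(X)$. Choose
a correspondence $\theta$ that acts on each $H^q(X)$ as multiplication by $q$.

Let $G$ be either $F$ or $F_{\mathcal M}$. By hypothesis $G$ is finite, and $\theta$
acts on $\Gr^\nu_G\CH^r(X,m)$ as the scalar $2r-m-\nu$. These scalars are distinct.
So $\theta$ is diagonalizable, and $G^\nu$ is the sum of its eigenspaces with
eigenvalue $\le2r-m-\nu$. Hence $F=F_{\mathcal M}$.

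The second assertion does not use $\mathcal M$. Let $X$ be a surface with $p_g=0$.
By the Lefschetz $(1,1)$ theorem, $H^2(X)$ is spanned by the classes of finitely
many nonsingular curves. Let $X'$ be their disjoint union. Then $H^2(X)\to H^2(X')$
is injective by Poincar\'e duality, and $\CH^2(X')=0$. By (2d) and \eqref{test},
\[
T(X)=F^2\CH^2(X)=F^3\CH^2(X)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(4)]
With rational coefficients $\CH_0(X_k)$ is a subgroup of $\CH_0(X)$
\cite[Appendix to Lecture 1]{B1}, and it carries the induced filtration. Let
$z\in F^2\CH_0(X_k)$. Choose the splitting of $\RG(X)$ to come from $D(\Qb)$. Since
$c(z)$ also comes from $D(\Qb)$, Lemma~\ref{carlson} gives $c_\mu(z)=0$ for
$\mu\ge2$. The components $c_0(z)$ and $c_1(z)$ vanish because $z\in F^2$. So
$z\in F^{n+1}\CH_0(X)=0$.

By (2d), the classes of degree zero in $\CH_0(X_k)$ now inject into
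$\Alb(X_k)(k)\ot\Q$. This space is finite dimensional by the Mordell-Weil theorem.
\end{proof}

\end{document}
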